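\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\newcommand{\Prob}{\mathbb P}
\newcommand{\RZ}{\mathbf Z}\newcommand{\ZZ}{\mathbb Z}\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}\newcommand{\ee}{\mathrm e}
\newcommand{\ff}{\mathsf f}\newcommand{\bb}{\mathsf b}\newcommand{\sss}{\mathsf s}
\newcommand{\kk}{\mathsf k}\newcommand{\ww}{\mathsf w}\newcommand{\rad}{\mathsf d}
\newcommand{\vv}{\mathfrak v}\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
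\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Rough SDEs: weak existence and explosion]{Rough stochastic differential equations with unbounded coefficients: weak existence and sharp explosion thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider rough stochastic differential equations with continuous It\^o data and a deterministic driver of H\"older regularity $\gamma\in(\frac13,\frac12)$. We show that the rough term moves a solution no faster than a drift of explicit size, and draw three consequences.

The first is a Khasminskii criterion for weak existence from every initial law. It admits superlinear coefficients and answers an open problem of Huber.

The second concerns linear growth. If $|D^2f(x)|\lesssim\Gamma(|x|)/|x|$, then weak existence holds for all such equations if and only if $\int^\infty r^{-1}\Gamma(r)^{2-1/\gamma}\dd r=\infty$. This contains Huber's existence theorem and removes its conditions on the bracket, on the initial moments and on the rows of the diffusion matrix.

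The third identifies the explosion threshold for coefficients of power growth. In particular, a smooth diffusion coefficient of linear growth can cause explosion even when the rough field and all its derivatives are bounded.
\end{abstract}
\maketitle

\section{Introduction}

Fix a Brownian motion $B$ in $\R^d$ and a deterministic $\gamma$-H\"older rough path $\RZ=(Z,\ZZ)$ over $\R^e$, with $\gamma\in(\frac13,\frac12)$. Our subject is the existence, on a given interval $[0,T]$, of solutions to
\begin{equation}\label{eq:rsde}
\dd X_t=b(t,X_t)\dd t+\sigma(t,X_t)\dd B_t+(f,f')(t,X_t)\dd\RZ_t,\qquad X_0\sim\nu,\quad X_t\in\R^n,
\end{equation}
when $b$ and $\sigma$ are merely continuous and no coefficient is bounded.

Friz, Hocquet and L\^e \cite[Thm.~4.19]{FHL} constructed weak solutions for bounded coefficients. Huber \cite[Thm.~4.9]{Hub} reached linear growth, for a $C^3$ field with bounded derivatives whose curvature decays like $1/|x|$, either in norm or, for a diagonal field, in each coordinate. That theorem also needs a Lipschitz bracket, more than six initial moments and, in the diagonal case, a bound on each row of $\sigma$. It excludes superlinear drifts such as $-x|x|^2$, and a Lyapunov version is asked for in \cite[Open Problem~4.16]{Hub}. We give such a version, and we determine how much curvature decay is necessary.

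\subsection*{Where the difficulty arises}
At frequency $\omega$ the driver may oscillate with amplitude $\omega^{-\gamma}$. If $f(X)$ oscillates at the same frequency with amplitude $A$, the product $f(X)\dd Z$ can have a mean of size $A\omega^{1-\gamma}$. Each of the three terms of \eqref{eq:rsde} can make $X$ oscillate, and so each can create a drift that the generator does not show.

Suppose that $|D^jf|\le\ff_j$, $|b|\le\bb$ and $|\sigma|\le\sss$ in some region, with $\ff_1^2\le\ff_0\ff_2$. For an autonomous field we prove that this hidden drift is at most a constant times the \emph{effective speed}
\begin{equation}\label{eq:vintro}
\ff_0^{\gamma}(\ff_1\bb)^{1-\gamma}\ +\ \ff_1^{2\gamma}\ff_2^{1-2\gamma}\sss^{2-2\gamma}\ +\ \ff_0^{1/\gamma-1}\ff_1^{3-1/\gamma}\ff_2^{1/\gamma-2}.
\end{equation}
We also show that each of the three summands is attained.

\subsection*{Results}
\begin{enumerate}[label=(\Alph*),leftmargin=2.2em]
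\item \emph{A Lyapunov criterion} (Theorem~\ref{thm:lyap}). Khasminskii's condition, with the effective speed added as a worst-case drift, gives weak existence for every initial law. No separate growth condition is imposed, the lift is arbitrary, and the field needs only local regularity $C^{1,\theta}$ with $(2+\theta)\gamma>1$.

\item \emph{Linear growth} (Theorems~\ref{thm:lin} and~\ref{thm:expl}(i)). Let $f$ be block diagonal and Lipschitz, with curvature at most $\Gamma(r)/r$ at distance $r$ in each block. Weak existence holds throughout this class if and only if
\begin{equation}\label{eq:osgood}
\int_1^\infty\frac{\dd r}{r\,\Gamma(r)^{1/\gamma-2}}=\infty .
\end{equation}
For $\Gamma(r)=(1+\log r)^s$ this means $s\le\gamma/(1-2\gamma)$. For bounded $\Gamma$ every moment of positive order propagates, and we recover all conclusions of \cite[Thm.~4.9]{Hub}.

\item \emph{Power growth} (Theorems~\ref{thm:power} and~\ref{thm:expl}(ii)). Suppose that the effective speed grows like $|x|^\alpha$ and that the inward drift grows like $|x|^q$, where $q=1$ stands for no dissipation. Solutions exist if $\alpha\le1$ or $\alpha<q$. For every admissible choice of exponents with $\alpha>q$, some smooth equation in the plane explodes.
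\end{enumerate}

\subsection*{Relation to the literature}
For rough SDEs, the results beyond bounded fields that we know of are \cite{Hub} and those for linear fields, see \cite{BCN,DFP}.

Much more is known when $\sigma=0$. Davie \cite[\S6]{Dav} gave an integral test for non-explosion, with a converse built from oscillating drivers. His test involves the size of $f$ and the H\"older constant of $Df$. The last summand of \eqref{eq:vintro} is a version of it that also records the size of $Df$, and this is what makes it sharp for Lipschitz fields. Unbounded drifts are treated in \cite{RS,LY,Ying}, superlinear damping in \cite{BCMW}, and Lyapunov functions in \cite{DJ}. The papers \cite{LY,Ying} allow unbounded derivatives, and \cite{Ying} gives explosive examples driven by pure-area branched rough paths. That a large tangential drift can resonate with additive noise is known, see \cite{SS}. The criteria of \cite{Lej,BC,ABZ} use cancellations in expressions such as $Df\,f$, and they are not contained in ours. The middle summand of \eqref{eq:vintro}, and the explosion it causes, appear to be new.

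Several of our tools are borrowed. We read \eqref{eq:rsde} pathwise along the joint lift of $\RZ$ and the It\^o part, as in \cite{DOR,FZK,DFP}. The scheme and the bisection argument go back to \cite{Dav}. Level-crossing times are used for rough equations in \cite{LY,Ying}, as is the idea of treating the rough integral as an additive perturbation. The Lyapunov argument follows \cite{Kha}.

\subsection*{Organisation}
\S\ref{sec:setting} contains the definitions and \S\ref{sec:speed} the main estimate. The existence theorems are stated and proved in \S\ref{sec:ex}, and the explosive equations are built in \S\ref{sec:expl}. Appendix~\ref{app} verifies the conditional moment bounds that define a solution in \cite{Hub}.

\section{Setting}\label{sec:setting}

\subsection{Notation and conventions}
We write $\jb x=(1+|x|^2)^{1/2}$, $\E_s=\E[\,\cdot\mid\F_s]$, $\delta Y_{s,t}=Y_t-Y_s$ and $\delta A_{s,u,t}=A_{s,t}-A_{s,u}-A_{u,t}$. The matrix $\sigma$ carries the Frobenius norm and derivatives carry operator norms. The It\^o generator is $\mathcal L_t=b\cdot\nabla+\frac12\sigma\sigma^\top\!:\!D^2$. Filtrations satisfy the usual conditions.

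The driver satisfies Chen's relation $\delta\ZZ_{s,u,t}=\delta Z_{s,u}\otimes\delta Z_{u,t}$, and we normalise it by
\begin{equation}\label{eq:norm}
|\delta Z_{s,t}|\le|t-s|^\gamma,\qquad|\ZZ_{s,t}|\le|t-s|^{2\gamma}.
\end{equation}
A general driver is brought to this form by the time change $t\mapsto\Lambda^{1/\gamma}t$, where $\Lambda=\max\{1,\|Z\|_\gamma,\|\ZZ\|_{2\gamma}^{1/2}\}$. This replaces $T$ by $\Lambda^{1/\gamma}T$, and it only decreases $|b|$, $|\sigma|$ and the temporal moduli of $(f,f')$. Nothing is assumed about the bracket of $\RZ$.

Fix $\theta\in(1/\gamma-2,1]$ and put
\[
\eta=(1+\theta)\gamma,\qquad\mu=(2+\theta)\gamma\in(1,1+\gamma),\qquad G_t=Df_t\,f_t+f'_t .
\]
In \S\ref{sec:speed} and in the proof of Theorem~\ref{thm:lyap}, constants depend only on $\gamma,\theta,n,d,e$ and on the moment exponent, unless something else is said.

\subsection{Local bounds}
\begin{definition}\label{def:bounds}
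Let $U\subseteq\R^n$ be convex. Let $\ff_0,\ff_1,\ff_2>0$ satisfy $\ff_1^2\le\ff_0\ff_2$, and let $\kk\ge0$. The pair $(f,f')$, with $f_t\in C^1$, \emph{has bounds $(\ff_0,\ff_1,\ff_2,\kk)$ on $U$} if the following holds for all $x,y\in U$ and all $s\le t$ with $u:=\kk(t-s)\le1$:
\begin{gather*}
|f_s(x)|\le\ff_0,\qquad|Df_s(x)|\le\ff_1,\qquad|Df_s(x)-Df_s(y)|\le\ff_1\big(\ff_2|x-y|/\ff_1\big)^\theta,\\
|f_t(x)-f_s(x)-f'_s(x)\delta Z_{s,t}|\le\ff_0u^\eta,\qquad|Df_t(x)-Df_s(x)|\le\ff_1u^{\theta\gamma},\\
|f'_s(x)|\le\ff_0\kk^\gamma,\qquad|f'_t(x)-f'_s(y)|\le\ff_0\kk^\gamma\big(u^{\theta\gamma}+(\ff_1|x-y|/\ff_0)^\theta\big).
\end{gather*}
Given also bounds $|b|\le\bb$ and $|\sigma|\le\sss$, we set
\begin{equation}\label{eq:v}
\begin{gathered}
\vv=\ff_0^{\gamma}(\ff_1\bb)^{1-\gamma}+\ff_1^{2\gamma}\ff_2^{1-2\gamma}\sss^{2-2\gamma}+\ff_0^{1/\gamma-1}\ff_1^{3-1/\gamma}\ff_2^{1/\gamma-2}+\ff_0\kk^{1-\gamma},\\
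\ell=\ff_0/\ff_1,\qquad\kappa=\ff_0\ff_2/\ff_1^2\ge1,\qquad h_*=(\ff_0/\vv)^{1/(1-\gamma)} .
\end{gathered}
\end{equation}
\end{definition}
The first line holds whenever $f_s\in C^2$ and $|D^jf_s|\le\ff_j/2$ on $U$ for $j=0,1,2$. For an autonomous field with $f'=0$, the other two lines hold with $\kk=0$.

Throughout the paper, $b$ and $\sigma$ are continuous and $(f,f')$ has some bounds on every ball.

\subsection{Solutions}
For a continuous adapted process $X$, let
\[
K_t=\int_0^tb(r,X_r)\dd r+\int_0^t\sigma(r,X_r)\dd B_r,\qquad
\Pi_{s,t}=\delta K_{s,t}\otimes\delta Z_{s,t}-\int_s^t\dd K_r\otimes\delta Z_{s,r}.
\]
Thus $\Pi_{s,t}$ is $\int_s^t\delta K_{s,r}\otimes\dd Z_r$, defined by parts. It is continuous in $(s,t)$, and $\delta\Pi_{s,u,t}=\delta K_{s,u}\otimes\delta Z_{u,t}$. We use two remainders,
\[
J_{s,t}=\delta X_{s,t}-\delta K_{s,t}-f_s(X_s)\delta Z_{s,t}-G_s(X_s)\ZZ_{s,t},\qquad
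X^\natural_{s,t}=J_{s,t}-Df_s(X_s)\Pi_{s,t}.
\]

\begin{definition}\label{def:sol}
Let $\zeta\le T$ be a stopping time. We call $X$ a \emph{solution up to $\zeta$} if, almost surely, $X^\natural_{s,t}=o(t-s)$ uniformly in $0\le s\le t\le\zeta$. A \emph{weak solution} is a solution up to $T$ on some stochastic basis.

The equation is \emph{non-explosive} if, for every $\nu$, the variables $\sup_{t\le\zeta}|X_t|$ form a tight family as $(X,\zeta)$ ranges over all stopped solutions with initial law $\nu$.
\end{definition}

This notion needs no moments, and it is stable under stopping. Following \cite[Def.~2.2]{Hub}, which adapts \cite[Def.~4.2]{FHL}, we call $X$ an \emph{$L_m$-conditional solution}, $m\ge2$, if $J_{s,t}\in L_m$ for all $s\le t$ and, uniformly,
\begin{equation}\label{eq:cond}
\|J_{s,t}\|_{L_m}=o(|t-s|^{1/2}),\qquad\|\E_sJ_{s,t}\|_{L_m}=o(|t-s|).
\end{equation}
Under linear or power growth, our solutions have this property when enough moments are finite. Our counterexamples have no solution in either sense.

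\section{The rough term as a drift}\label{sec:speed}

In the first four statements of this section, $K=\int b_r\dd r+\int\sigma_r\dd B_r$ may have arbitrary progressively measurable integrands. The objects $\Pi$ and $X^\natural$, and the notion of solution, are defined from $K$ as above.

\subsection{The It\^o part}
For an interval $I$ of length at most $h$, put
\[
[K]_{I,h}=\sup_{s<t\in I}\Big(\frac h{t-s}\Big)^{\gamma}\Big(|\delta K_{s,t}|+(t-s)^{-\gamma}|\Pi_{s,t}|\Big).
\]
Let $\rho\le\rho'$ be stopping times, and write $\|\xi\|_m=\E[|\xi|^m\mid\F_\rho]^{1/m}$. To \emph{stop at $\rho'$} means to replace every time argument $t$ by $t\wedge\rho'$.

\begin{lemma}\label{lem:ito}
Let $m\ge2$, and suppose that $\|\sup_{[\rho,\rho']}|b_r|\|_m\le\bb$ and $\|\sup_{[\rho,\rho']}|\sigma_r|\|_m\le\sss$. Stop at $\rho'$. For $\F_\rho$-measurable times $\rho\le s<t$ and $\tau=t-s$,
\[
\Big\|\sup_{s\le r\le t}|\delta K_{s,r}|\Big\|_m+\tau^{-\gamma}\|\Pi_{s,t}\|_m\le C(\bb\tau+\sss\tau^{1/2}).
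\]
If $m>2/(1-2\gamma)$, then also $\|[K]_{[s,t],\tau}\|_m\le C(\bb\tau+\sss\tau^{1/2})$.
\end{lemma}
\begin{proof}
The first bound is the Burkholder--Davis--Gundy inequality, applied to $K$ and to $\int\dd K_r\otimes\delta Z_{s,r}$.

The second is Kolmogorov's chaining argument, as in \cite[Thm.~3.1]{FH}. Rescale to $\tau=1$. Let $k_j$ and $\pi_j$ be the maxima of $|\delta K|$ and $|\Pi|$ over dyadic intervals of length $2^{-j}$. The relation for $\delta\Pi$ gives $[K]\le C\sum_j(2^{j\gamma}k_j+2^{2j\gamma}\pi_j)$. The $j$-th term has norm at most $C(\bb+\sss)2^{j(1/m+\gamma-1/2)}$.
\end{proof}

\subsection{The defect}
Suppose that $(f,f')$ has bounds $(\ff_0,\ff_1,\ff_2,\kk)$ on $U$. We measure time in units of $h$ and space in units of $\ell$, and we replace $(Z,\ZZ,f,f')$ by $(h^{-\gamma}Z,h^{-2\gamma}\ZZ,h^\gamma f/\ell,h^{2\gamma}f'/\ell)$. This preserves \eqref{eq:norm} and divides $X^\natural$ by $\ell$. The new bounds are
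\[
(\eps,\eps,\eps\kappa,\kk h),\qquad\eps=\ff_1h^\gamma,\qquad\tilde\bb=\bb h/\ell,\qquad\tilde\sss=\sss h^{1/2}/\ell .
\]
Substituting into \eqref{eq:v} gives
\begin{equation}\label{eq:scale}
(h/h_*)^{1-\gamma}=\tilde\bb^{1-\gamma}+\kappa^{1-2\gamma}\tilde\sss^{2-2\gamma}+\kappa^{1/\gamma-2}\eps^{1/\gamma-1}+(\kk h)^{1-\gamma}.
\end{equation}

Put $\phi_0(r)=\min\{1,\kappa r\}^\theta$ and $\phi(r)=r\phi_0(r)$. The function $\phi$ is increasing and $2$-Lipschitz, and $\phi(ar)\le a^2\phi(r)$ for $a\ge1$. The next lemma is deterministic and does not use the equation. Its point is that the bound is \emph{linear} in $X^\natural$.

\begin{lemma}\label{lem:defect}
Let $(f,f')$ have bounds $(\eps,\eps,\eps\kappa,1)$ on $U$, with $\eps\le1$. Let $s\le u\le t$, $t-s\le\tau\le1$ and $X_s,X_u\in U$. Put $\xi=\eps\tau^\gamma+|\delta K_{s,u}|+\tau^{-\gamma}(|\Pi_{s,u}|+|\Pi_{u,t}|)$. Then
\[
|\delta X^\natural_{s,u,t}|\le C\eps\big(\mathcal E+\tau^\gamma|X^\natural_{s,u}|\big),\qquad
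\mathcal E:=\tau^\gamma\big(\phi(\xi)+\tau^{\theta\gamma}\xi+\tau^\eta\big).
\]
\end{lemma}
\begin{proof}
The relations for $\delta\ZZ$ and $\delta\Pi$ give
\begin{equation}\label{eq:defect}
\delta X^\natural_{s,u,t}=R\,\delta Z_{u,t}+\delta[G(X)]_{s,u}\ZZ_{u,t}+\delta[Df(X)]_{s,u}\Pi_{u,t},
\end{equation}
where $R=\delta[f(X)]_{s,u}-G_s(X_s)\delta Z_{s,u}-Df_s(X_s)\delta K_{s,u}$. Let $x=|\delta X_{s,u}|$ and $\Delta=\delta X_{s,u}-\delta K_{s,u}-f_s(X_s)\delta Z_{s,u}$. Then
\[
x\le\xi+|\Delta|,\qquad|\Delta|\le C\tau^\gamma\xi+|X^\natural_{s,u}| .
\]
We decompose
\begin{align*}
R={}&\big[f_s(X_u)-f_s(X_s)-Df_s(X_s)\delta X_{s,u}\big]+Df_s(X_s)\Delta\\
&+\big[f_u-f_s-f'_s\delta Z_{s,u}\big](X_u)+\big[f'_s(X_u)-f'_s(X_s)\big]\delta Z_{s,u}.
\end{align*}
For $y,z\in U$ we have $|Df_s(y)-Df_s(z)|\le2\eps\phi_0(|y-z|)$ and $|f_s(y)-f_s(z)|\le2\eps\phi_0(|y-z|)$. Together with the temporal bounds, this yields
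\begin{align*}
|R|&\le C\eps\big(x\phi_0(x)+|\Delta|+\tau^\eta+\tau^\gamma x^\theta\big),\\
|\delta[G(X)]_{s,u}|&\le C\eps\big(\eps\phi_0(x)+x^\theta+\tau^{\theta\gamma}\big),\\
|\delta[Df(X)]_{s,u}|&\le C\eps\big(\phi_0(x)+\tau^{\theta\gamma}\big).
\end{align*}
Hence
\[
|\delta X^\natural_{s,u,t}|\le C\eps\tau^\gamma\big(\phi_0(x)(x+\xi)+|\Delta|+\tau^\eta+\tau^\gamma x^\theta+\tau^{\theta\gamma}\xi\big).
\]
It remains to note that $\phi_0(x)(x+\xi)\le\phi(2\xi+|\Delta|)\le4\phi(\xi)+2|\Delta|$ and that $\tau^\gamma x^\theta\le\tau^\eta+\tau^{\theta\gamma}x$.
\end{proof}

The lemma gives
\[
|X^\natural_{s,t}|\le(1+C\tau^\gamma)\big(|X^\natural_{s,u}|+|X^\natural_{u,t}|\big)+C\eps\mathcal E .
\]
Split $[s,t]$ repeatedly, so that the intervals of generation $j$ have length at most $(2/3)^j$. The product of the factors $1+C\tau^\gamma$ then stays bounded. For a solution, the sum of $|X^\natural|$ over generation $j$ tends to zero. Therefore
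\begin{equation}\label{eq:tree}
|X^\natural_{s,t}|\le C\eps\sum_I\mathcal E_I ,
\end{equation}
where $I$ runs over all intervals that are split. The same bound holds for $s,t$ in a uniform grid if $X^\natural$ vanishes on consecutive grid points. In that case we split at a grid point nearest to the midpoint, and the procedure terminates.

\begin{lemma}[Pathwise bound]\label{lem:path}
Let $(f,f')$ have bounds $(\ff_0,\ff_1,\ff_2,\kk)$ on $U$, and let $\ff_1h^\gamma\le1$ and $\kk h\le1$. Let $X$ be a solution with values in $U$ on an interval $I$ of length at most $h$. Then, for $s<t$ in $I$,
\[
|X^\natural_{s,t}|\le C\kappa\,\ff_0h^\gamma\big(1+[K]_{I,h}/\ell\big)^2\Big(\frac{t-s}h\Big)^\mu .
\]
The same holds at the points of a uniform grid if, instead of being a solution, $X$ has $X^\natural=0$ on consecutive grid points.
\end{lemma}
\begin{proof}
Rescale, and put $\Xi=1+[K]_{I,h}/\ell$. On an interval of length $\tau$ we have $\xi\le3\Xi\tau^\gamma$, so $\mathcal E\le C\kappa\Xi^2\tau^\mu$. Since $\mu>1$, the generations in \eqref{eq:tree} form a geometric series. Finally, $\ell\eps=\ff_0h^\gamma$.
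\end{proof}

\subsection{The main estimate}
\begin{proposition}[Effective speed]\label{prop:speed}
Let $X$ be a solution on $[\rho,\rho']$ with values in a ball $U$ on which $(f,f')$ has bounds $(\ff_0,\ff_1,\ff_2,\kk)$. Suppose that $|b_r|\le\bb$ and $|\sigma_r|\le\sss$ on $[\rho,\rho']$. The ball, the six bounds and a number $h>0$ may all be $\F_\rho$-measurable. Then, for every $m\ge1$,
\[
\Big\|\sup_{\rho\le t\le(\rho+h)\wedge\rho'}|\delta X_{\rho,t}-\delta K_{\rho,t}|\Big\|_m\le C\big(\ff_0h^\gamma+\vv h\big).
\]
\end{proposition}
\begin{proof}
We may assume $m\ge3>1/\gamma$. It suffices to prove the bound $C\ff_0h^\gamma$ for $h\le h_*$. Indeed, a longer interval is covered by at most $2h/h_*$ intervals of length $h_*$, and $\ff_0h_*^\gamma=\vv h_*$.

So let $h\le h_*$. Stop at $\rho'$ and rescale $[\rho,\rho+h]$ to $[0,1]$. Every summand on the right of \eqref{eq:scale} is at most $1$, and hence so are $\tilde\bb$, $\tilde\sss$, $\eps$ and $\kk h$.

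Fix a dyadic interval $[s,t]$. We apply \eqref{eq:tree} with dyadic bisection, taking for $\tau$ the length of an interval before stopping. By Lemma~\ref{lem:ito},
\[
\|\xi\|_{2m}\le Cr(\tau),\qquad r(\tau):=\tilde\bb\tau+\tilde\sss\tau^{1/2}+\eps\tau^\gamma\le3\tau^\gamma .
\]
Consequently $\|\phi(\xi)\|_m\le\min\{\|\xi\|_m,\kappa^\theta\|\xi\|_{2m}^{1+\theta}\}\le C\phi(r(\tau))$. There are $(t-s)/\tau$ intervals of length $\tau$, so
\[
\|X^\natural_{s,t}\|_m\le C\eps(t-s)\sum_{\tau\in\{1,\frac12,\frac14,\dots\}}\Big(\tau^{\mu-1}+\tilde\bb\tau^\gamma+\tau^{\gamma-1}\phi(\tilde\sss\tau^{1/2})+\tau^{\gamma-1}\phi(\eps\tau^\gamma)\Big).
\]

For $H\in\{\gamma,\frac12\}$ and $A>0$ we have
\[
\tau^{\gamma-1}\phi(A\tau^H)=\min\big\{A\tau^{\gamma+H-1},\ \kappa^\theta A^{1+\theta}\tau^{\gamma+(1+\theta)H-1}\big\}.
\]
The first exponent is negative, and the second is at least $\mu-1>0$. The dyadic sum is therefore bounded by a constant times the value at the crossing point $A\tau^H=1/\kappa$. That value is $\kappa^{-1}(\kappa A)^{(1-\gamma)/H}$. For $(A,H)=(\tilde\sss,\frac12)$ and $(A,H)=(\eps,\gamma)$ it equals the second and the third summand of \eqref{eq:scale}, respectively. Thus $\|X^\natural_{s,t}\|_m\le C\eps(t-s)$.

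Adding back the terms $f\,\delta Z$, $G\,\ZZ$ and $Df\,\Pi$, we find that $W=X-K$ satisfies $\|\delta W_{s,t}\|_m\le C\eps(t-s)^\gamma$ on dyadic intervals. Chaining gives
\[
\Big\|\sup_{t\le1}|\delta W_{0,t}|\Big\|_m\le C\eps\sum_{j\ge0}2^{j/m-j\gamma}\le C\eps .
\]
In the original units this is $C\ff_0h^\gamma$.
\end{proof}

\subsection{From non-explosion to existence}
\begin{proposition}\label{prop:exist}
If \eqref{eq:rsde} is non-explosive, then it has a weak solution for every initial law.
\end{proposition}
\begin{proof}
We use the following case of \cite[Thm.~2.2]{KP}. Let $H^k$ be c\`adl\`ag and adapted to a filtration for which $B^k$ is a Brownian motion. If $(H^k,B^k)$ converges in law to a continuous pair $(H,B)$, then $(H^k,B^k,\int H^k_-\dd B^k)$ converges in law to $(H,B,\int H\dd B)$.

\emph{Step 1: compact support.} Multiply $b,\sigma,f,f'$ by a smooth cut-off that equals $1$ near $\{|x|\le R\}$. By Leibniz' rule, the new field has bounds on all of $\R^n$. On the grid $t_j=jT/k$, define $X^k$ recursively from $X_0^k\sim\nu$. For $t\in[t_j,t_{j+1}]$, let $K^k$ have the frozen integrands $b(t_j,X^k_{t_j})$ and $\sigma(t_j,X^k_{t_j})$, and determine $X^k_t$ by $X^{k,\natural}_{t_j,t}=0$. The process $X^k$ is continuous and adapted.

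Lemmas~\ref{lem:ito} and~\ref{lem:path}, applied on finitely many intervals of a fixed length $h$, show that the $\gamma$-H\"older seminorms of $X^k$ are tight. So are the variables
\[
N^k=\max_{i<j}\,|X^{k,\natural}_{t_i,t_j}|\big/(t_j-t_i)^\mu .
\]
Along a subsequence, $(X^k,B,K^k,\int\dd K^k\otimes Z,N^k)$ converges in law. Denote the limits of the first two components by $(X,B)$ and that of the last by $N$.

The independence of the increments of $B$ from the past is preserved in the limit. So $B$ is a Brownian motion for the filtration generated by $(X,B)$. By the continuity of $b,\sigma$ and the quoted theorem, the third and fourth components converge to $K$ and $\int\dd K\otimes Z$, with $K$ built from $X$. These determine $\Pi$ continuously, and $f,Df,G$ are jointly continuous. On a Skorokhod representation we therefore obtain $|X^\natural_{s,t}|\le N(t-s)^\mu$ for all $s<t$. Thus the truncated equation has a weak solution $X^R$.

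\emph{Step 2: removal of the cut-off.} The process $X^R$ solves \eqref{eq:rsde} up to the first time at which $|X^R|\ge R$. By non-explosion,
\[
\lim_{r\to\infty}\ \sup_{R>r}\ \Prob\Big[\sup_t|X^R_t|\ge r\Big]=0 .
\]
On the complementary event we apply Lemmas~\ref{lem:ito} and~\ref{lem:path} in the ball of radius $r$, with constants independent of $R$. It follows that the H\"older seminorms of $X^R$ and the variables $\sup_{s<t}|X^{R,\natural}_{s,t}|/(t-s)^\mu$ are tight as $R\to\infty$. The limiting argument of Step~1 applies again.
\end{proof}

\section{Weak existence}\label{sec:ex}

\subsection{Hypotheses}
We consider three alternative sets of hypotheses. In the first, $C_\star=C_\star(\gamma,\theta,n,d,e)$ is the constant produced in \S\ref{subsec:lyapproof}.

\begin{assumption}[Lyapunov function]\label{ass:lyap}
There are $\lambda\ge0$ and $V\in C^3(\R^n;[1,\infty))$ with $V(x)\to\infty$ as $|x|\to\infty$. There are also continuous functions $\rad,\ww>0$ and $\ff_0,\ff_1,\ff_2,\kk,\bb,\sss$ of $x$. For each $x$, with these functions evaluated at $x$, the following hold on $U_x=\{y:|y-x|\le\rad(x)\}$.
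\begin{enumerate}[label=(\roman*)]
\item The coefficients have the bounds $(\ff_0,\ff_1,\ff_2,\kk)$, $\bb$ and $\sss$, and $\ff_0\le\rad\,\ff_1$.
\item $|D^jV|\le\ww\,\rad^{1-j}$ for $j=1,2,3$, and $2\ww\rad\le V(x)$.
\item $\mathcal L_tV(y)+C_\star\ww(x)\vv(x)\le\lambda V(y)$ for all $y\in U_x$ and $t\le T$.
\end{enumerate}
\end{assumption}

Condition (ii) replaces the bounds on the derivatives of $\jb x$ that \cite[Open Problem~4.16]{Hub} identifies as the obstacle. It holds for every power $V=\jb x^p$, $p>0$, with $\rad\asymp\jb x$ and $\ww\asymp\jb x^{p-1}$. The term $C_\star\ww\vv$ cannot be omitted, by Example~\ref{ex:fail}(c).

\begin{assumption}[Linear growth]\label{ass:lin}
We have $|b|+|\sigma|\le L\jb x$. The state splits into blocks $x=(x^1,\dots,x^N)$, $N\ge1$, and the $i$-th block of $(f,f')$ depends on $x^i$ only. There is a non-decreasing $\Gamma:[1,\infty)\to[1,\infty)$ such that each block $(g,g')$ of $(f,f')$ has $g_t\in C^2$, $g'_t\in C^1$ and, for $0\le t-s\le1$,
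\begin{gather*}
|g_t(z)|+|g'_t(z)|\le L\jb z,\qquad|Dg_t|+|Dg'_t|\le L,\qquad|D^2g_t(z)|\le L\,\Gamma(\jb z)/\jb z,\\
|g_t(z)-g_s(z)-g'_s(z)\delta Z_{s,t}|\le L\jb z(t-s)^\eta,\\
|g'_t(z)-g'_s(z)|\le L\jb z(t-s)^{\theta\gamma},\qquad|Dg_t-Dg_s|\le L(t-s)^{\theta\gamma}.
\end{gather*}
\end{assumption}

\begin{assumption}[Power growth]\label{ass:power}
The field $f\in C^2$ is autonomous and $f'=0$. For some $p\ge2$ and $c,L>0$,
\begin{gather*}
|D^jf|\le L\jb x^{a_j}\quad(j=0,1,2),\qquad|b|\le L\jb x^{a_b},\qquad|\sigma|\le L\jb x^{a_\sigma},\\
2x\cdot b+(p-1)|\sigma|^2\le L\jb x^2-c\jb x^{q+1}.
\end{gather*}
The real exponents satisfy
\begin{equation}\label{eq:adm}
a_0\le a_1+1,\qquad2a_1\le a_0+a_2,\qquad1\le q\le a_b,\qquad2a_\sigma\le q+1 .
\end{equation}
\end{assumption}

For $q=1$ no dissipation is assumed. We put $\alpha=\max\{\alpha_1,\alpha_2,\alpha_3\}$, where the three numbers are the growth exponents of the summands of \eqref{eq:vintro}:
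\begin{gather*}
\alpha_1=\gamma a_0+(1-\gamma)(a_1+a_b),\qquad\alpha_2=2\gamma a_1+(1-2\gamma)a_2+(2-2\gamma)a_\sigma,\\
\alpha_3=(\tfrac1\gamma-1)a_0+(3-\tfrac1\gamma)a_1+(\tfrac1\gamma-2)a_2 .
\end{gather*}

\subsection{The theorems}
\begin{theorem}[Lyapunov criterion]\label{thm:lyap}
Under Assumption~\ref{ass:lyap}, equation \eqref{eq:rsde} is non-explosive and has a weak solution for every initial law. Every solution up to a stopping time $\zeta$ satisfies
\[
\E_0V(X_{t\wedge\zeta})\le2\ee^{2\lambda t}V(X_0),\qquad
\Prob\Big[\sup_{t\le\zeta}V(X_t)\ge r\,\Big|\,\F_0\Big]\le\frac{2\ee^{2\lambda T}V(X_0)}r .
\]
\end{theorem}

\begin{theorem}[Linear growth]\label{thm:lin}
Let Assumption~\ref{ass:lin} hold.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If \eqref{eq:osgood} holds, then \eqref{eq:rsde} is non-explosive and has a weak solution for every initial law.
\item If $\Gamma$ is bounded, then for every $p>0$ every weak solution satisfies
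\[
\E_s\sup_{s\le t\le T}\jb{X_t}^p\le\ee^{C(1+T)}\jb{X_s}^p,\qquad C=C(p,L,\sup\Gamma,\gamma,\theta,n,d,e).
\]
\item Let $\Gamma$ be bounded. Put $j=1$ if every block of rows of $\sigma$ obeys $|\sigma^i|^2\lesssim\jb{x^i}\jb x$, which is automatic for $N=1$. Put $j=2$ otherwise. If $m\ge2$ and $\nu$ has a moment of order $jm$, then every weak solution is an $L_m$-conditional solution.
\end{enumerate}
\end{theorem}

\begin{theorem}[Power growth]\label{thm:power}
Let Assumption~\ref{ass:power} hold, with $\alpha\le1$ or $\alpha<q$. Then \eqref{eq:rsde} is non-explosive and has a weak solution for every initial law. Every weak solution satisfies
\[
\sup_{t\le T}\E\jb{X_t}^p\le C\,\E\jb{X_0}^p,\qquad\E\sup_{t\le T}\jb{X_t}^{p'}\le C_{p'}\E\jb{X_0}^{p'}\quad(0<p'<p).
\]
There is $N_0$, depending only on $\gamma$, $\theta$ and the exponents, such that it is an $L_m$-conditional solution whenever $m\ge2$ and $\sup_t|X_t|\in L_{N_0m}$.
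\end{theorem}

\begin{remark}[Comparison with {\cite[Thm.~4.9]{Hub}}]
The hypotheses of that theorem imply Assumption~\ref{ass:lin} with $\Gamma=1$ and $j=1$. Its two curvature branches are the cases $N=1$ and $N=n$. In terms of its indices $\beta,\beta'$, one takes $\eta=\min\{\beta+\beta',2\gamma\}$.

Undoing the time change turns the constant in (ii) into $\exp\{C(1+\Lambda^{1/\gamma}T)\}$, which is the moment bound proved there, without the bracket. Part (iii) gives the same range $2\le m\le p$, and the statement on the rough martingale problem then follows from \cite[Prop.~3.13]{Hub}. For existence and for the moment bound we need no third derivative of $f$, no second derivative of $f'$, no condition on the bracket or on the rows of $\sigma$, and no lower bound on $p$.
\end{remark}

\begin{example}[Dissipative drifts]\label{ex:diss}
Take $b(x)=-x|x|^2$, so that $q=a_b=3$, and let $\sigma$ be continuous of linear growth. Let $f$ have bounded first and second derivatives, with no curvature decay at all. Then $(a_0,a_1,a_2)=(1,0,0)$ and
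\[
\alpha=\max\{3-2\gamma,\ 2-2\gamma,\ 1/\gamma-1\}<3 .
\]
So Theorem~\ref{thm:power} applies, with every $p\ge2$. Its proof also covers the time-dependent fields of Assumption~\ref{ass:lin} with $N=1$ and $\Gamma(r)=r$: one takes $\kk=1$, which adds only $C\jb x$ to $\vv$. This settles the example in \cite[Open Problem~4.16]{Hub}.

For $\sigma=0$, $a_b=q$ and $a_j=a_0-j$, the condition $\alpha<q$ becomes $a_0<1+\gamma(q-1)$. This is the range in which \cite{BCMW} obtain bounds for the damped equation.
\end{example}

\subsection{Proof of Theorem~\ref{thm:lyap}}\label{subsec:lyapproof}
By restricting to events in $\F_0$, we may assume that $X_0$ is bounded. Fix $t$ and $R$, and let
\[
\bar\zeta=t\wedge\zeta\wedge\inf\{s:V(X_s)\ge R\}.
\]

\subsubsection*{Step 1: cells}
Let $c\in(0,1)$ be chosen below. Put $\rho_0=0$, $x_k=X_{\rho_k}$, $h_k=c\,h_*(x_k)$ and
\[
\rho_{k+1}=\bar\zeta\wedge(\rho_k+h_k)\wedge\inf\big\{s\ge\rho_k:\ |\delta X_{\rho_k,s}|\vee|\delta K_{\rho_k,s}|\ge\rad(x_k)\big\}.
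\]
The functions $h_*$ and $\rad$ are bounded below on compact sets, and $X$ and $K$ are continuous. Hence, almost surely, $\rho_k=\bar\zeta$ for all large $k$.

In the $k$-th cell we evaluate all bounds at $x_k$. By \eqref{eq:scale} and $\ell\le\rad$,
\begin{equation}\label{eq:small}
\bb h_k\le c\,\rad,\qquad\sss^2h_k\le c\,\rad^2,\qquad\ff_0h_k^\gamma\le c^\gamma\rad,\qquad\ff_0h_k^\gamma=c^{\gamma-1}\vv h_k .
\end{equation}
Let $W_k^*$ be the supremum of $|\delta X_{\rho_k,s}-\delta K_{\rho_k,s}|$ over the cell. Proposition~\ref{prop:speed} gives
\[
\E_{\rho_k}W_k^*\le C_1\ff_0h_k^\gamma .
\]
Let $A_k$ be the event that $|\delta X_{\rho_k,s}|\vee|\delta K_{\rho_k,s}|<\rad$ throughout the closed cell. By Lemma~\ref{lem:ito}, \eqref{eq:small} and Markov's inequality, $\Prob[A_k^c\mid\F_{\rho_k}]\le C_2c^\gamma$. We fix $c$ so that $C_2c^\gamma\le\frac12$ and $6C_1c^\gamma\le\frac12$, and we set $C_\star=6C_1c^{\gamma-1}$.

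\subsubsection*{Step 2: one cell}
The semimartingale $Y_s=x_k+\delta K_{\rho_k,s}$ and the process $X$ both stay in $U_{x_k}$, at distance at most $W_k^*$ from each other. We apply the classical It\^o formula to $V(Y)$.

Replacing $Y$ by $X$ at the right endpoint costs at most $\ww W_k^*$. Replacing it in the drift costs at most
\[
\ww W_k^*\big(\bb/\rad+\sss^2/\rad^2\big)h_k\le2\ww W_k^*,
\]
by Assumption~\ref{ass:lyap}(ii) and \eqref{eq:small}. Therefore
\[
V(X_{\rho_{k+1}})\le V(x_k)+\int_{\rho_k}^{\rho_{k+1}}\mathcal L_sV(X_s)\dd s+\int_{\rho_k}^{\rho_{k+1}}\nabla V(Y_s)\cdot\sigma(s,X_s)\dd B_s+3\ww W_k^* .
\]

\subsubsection*{Step 3: summation}
Put $e_k=3C_1\ww\ff_0h_k^\gamma\,\mathbf 1_{\{\rho_k<\bar\zeta\}}$, which is $\F_{\rho_k}$-measurable. The stochastic integrands are bounded uniformly in $k$. Summing over $k$ and using $\Prob[A_k\mid\F_{\rho_k}]\ge\frac12$, we get
\[
\E V(X_{\bar\zeta})\le\E V(X_0)+\E\int_0^{\bar\zeta}\mathcal L_sV(X_s)\dd s+\E\sum_k2e_k\mathbf 1_{A_k}.
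\]
On $A_k\cap\{\rho_k<\bar\zeta\}$ there are two possibilities. Either $\rho_{k+1}=\rho_k+h_k$, and then
\[
2e_k=C_\star\ww\vv\,(\rho_{k+1}-\rho_k).
\]
Or $\rho_{k+1}=\bar\zeta$, which happens for at most one such $k$. In that case $V(X_{\bar\zeta})\ge V(x_k)-\ww\rad\ge\ww\rad$, so
\[
2e_k\le6C_1c^\gamma\ww\rad\le\tfrac12V(X_{\bar\zeta}).
\]
Assumption~\ref{ass:lyap}(iii) now gives
\[
\E V(X_{\bar\zeta})\le2\,\E V(X_0)+2\lambda\,\E\int_0^{\bar\zeta}V(X_s)\dd s .
\]
Gr\"onwall's lemma in $t$ yields $\E V(X_{\bar\zeta})\le2\ee^{2\lambda t}\E V(X_0)$. Letting $R\to\infty$ gives the first bound of the theorem. Taking $R=r$ and $t=T$ gives the second. The second bound implies non-explosion, and Proposition~\ref{prop:exist} gives existence.\qed

\subsection{Proof of Theorem~\ref{thm:lin}}
Write $\|x\|=\max_i\jb{x^i}$. Each block $X^i$ is a solution in the sense of \S\ref{sec:speed}, for its own field and with It\^o part $K^i$. On a ball where $R\le\jb z\le3R$, that field has bounds
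\begin{equation}\label{eq:blockbounds}
\big(CR,\ C,\ C\,\Gamma(3R)/R,\ 1\big).
\end{equation}

Let $X$ be a solution up to $\zeta$, and fix $s$. Put $R_k=2^k\|X_s\|$, and let $\rho_k$ be the first time in $[s,\zeta]$ at which $\|X\|=R_k$, with $\inf\emptyset=\infty$. Put $\lambda_k=\Gamma(3R_k)^{1/\gamma-2}\ge1$. We claim that, on $\{\rho_k<\infty\}$, for $h\le1$ and every $m\ge1$,
\begin{equation}\label{eq:double}
\Prob[\rho_{k+1}\le\rho_k+h\mid\F_{\rho_k}]\le C_m(h^\gamma+\lambda_kh)^m .
\end{equation}

Let $\rho^i$ be the first time after $\rho_k$ at which $\jb{X^i}=\frac32R_k$. On the event in \eqref{eq:double}, some block $X^i$ leaves the ball of radius $R_k/4$ around $X^i_{\rho^i}$ within time $h$ of $\rho^i$, and before $\rho_{k+1}$. Until then we may take $\bb=\sss=CR_k$. Since $1-2\gamma\le1/\gamma-2$, the bounds \eqref{eq:blockbounds} give $\vv\le CR_k\lambda_k$. By Lemma~\ref{lem:ito} and Proposition~\ref{prop:speed}, the maximal displacement of the stopped block has conditional $L_m$ norm at most $C_mR_k(h^\gamma+\lambda_kh)$. Markov's inequality and a sum over $i$ prove the claim.

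\emph{Part (i).} Take $s=0$ and $h=c/\lambda_k$, with $c$ so small that the right side of \eqref{eq:double} is at most $\frac12$. Then $\E_{\rho_k}\ee^{-(\rho_{k+1}-\rho_k)}\le1-c'/\lambda_k$ for some $c'>0$. Hence
\[
\Prob[\rho_k<\infty\mid\F_0]\le\ee^T\prod_{l<k}(1-c'/\lambda_l).
\]
The right side depends only on $X_0$. It tends to $0$, because \eqref{eq:osgood} is equivalent to $\sum_l1/\lambda_l=\infty$. So the equation is non-explosive, and Proposition~\ref{prop:exist} applies.

\emph{Part (ii).} Now $\lambda_k$ is bounded. Choose first $h$ small and then $M$ large, so that
\[
\E_{\rho_k}\ee^{-M(\rho_{k+1}-\rho_k)}\le Ch^\gamma+\ee^{-Mh}\le2^{-p-1}.
\]
Then $\Prob[\rho_k<\infty\mid\F_s]\le\ee^{MT}2^{-(p+1)k}$. Multiplying by $R_{k+1}^p$ and summing over $k$ gives (ii).

Part (iii) is proved in Appendix~\ref{app}.\qed

\subsection{Proof of Theorem~\ref{thm:power}}
Take $V=\jb x^p$, $\ww=C_p\jb x^{p-1}$ and $\rad=c_p\jb x$, with $C_p$ large and then $c_p\le\frac12$ small. This gives Assumption~\ref{ass:lyap}(ii).

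For $C$ large, \eqref{eq:adm} shows that Assumption~\ref{ass:lyap}(i) holds with
\[
\ff_j=C^{j+1}\jb x^{a_j},\qquad\kk=0,\qquad\bb=C\jb x^{a_b},\qquad\sss=C\jb x^{a_\sigma}.
\]
Then $\vv\lesssim\jb x^\alpha$. Moreover $\mathcal L_tV\le\frac p2\jb x^{p-2}(2x\cdot b+(p-1)|\sigma|^2)$. So, for $y\in U_x$,
\[
\mathcal L_tV(y)+C_\star\ww(x)\vv(x)\le\jb y^{p-1}\Big(\tfrac p2L\jb y-\tfrac p2c\jb y^q+C'\jb y^\alpha\Big).
\]
This is at most $\lambda V(y)$, for some $\lambda$, if $\alpha\le1$ or $\alpha<q$. Theorem~\ref{thm:lyap} gives existence and the first moment bound. Integrating its tail estimate gives the second. The last assertion is proved in Appendix~\ref{app}.\qed

\section{Explosion}\label{sec:expl}

\subsection{The theorem}
\begin{theorem}\label{thm:expl}
In each of the following two cases there are smooth coefficients on $\R^2$, with $f$ autonomous and $f'=0$, a weakly geometric $\gamma$-H\"older driver, and a point $x_0$, such that \eqref{eq:rsde} has no solution on $[0,T]$ starting from $x_0$. This holds both for Definition~\ref{def:sol} and for \eqref{eq:cond}.
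\begin{enumerate}[label=\normalfont(\roman*)]
\item $\Gamma$ is any non-decreasing function for which \eqref{eq:osgood} fails. The coefficients satisfy Assumption~\ref{ass:lin} with this $\Gamma$, with $N=1$ and with $b=\sigma=0$.
\item The exponents are any solution of \eqref{eq:adm} with $\alpha>q$, and $p\ge2$ is arbitrary. The coefficients satisfy Assumption~\ref{ass:power} with these exponents.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:fail}
The proof yields the following special cases.
\begin{enumerate}[label=(\alph*)]
\item Take $\Gamma(r)=r$. A field whose derivatives of all orders $\ge1$ are bounded can explode along a weakly geometric driver. So the curvature hypothesis of \cite{Hub} cannot simply be deleted. For the same reason, the global existence announced in the preprint \cite{GL} needs a further condition, such as the one in \cite{Lej}.
\item Take $a_0=a_1=a_2=0$ and $q=a_b=1$. All equations of this class have weak solutions if and only if $a_\sigma\le1/(2-2\gamma)$, a number smaller than $1$. In particular, explosion occurs with $f\in C_b^\infty$, a scalar driver, and smooth $b,\sigma$ of linear growth. The boundedness of the It\^o data in \cite[Thm.~4.19]{FHL} thus cannot be relaxed to linear growth.
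\item Take $(a_0,a_1,a_2)=(1,0,-1)$, $q=1$, $a_b=3$ and $a_\sigma=0$. The field satisfies the norm-curvature hypothesis of \cite{Hub}, and $\sigma=0$. The function $V=\jb x^3$ satisfies $\mathcal L_tV\le CV$ and $|b|\le CV$. Nevertheless the equation explodes.
\end{enumerate}
\end{example}

\begin{remark}[What is not claimed]
Theorem~\ref{thm:expl} shows that our criteria are sharp for classes of equations defined by size bounds. A particular equation may have cancellations and do better. In the borderline case $\alpha=q>1$, the proof of Theorem~\ref{thm:power} still works when $\frac p2c\ge C'$, and we do not decide this case in general. Uniqueness is not addressed.
\end{remark}

\subsection{Drivers and fields}
\begin{lemma}\label{lem:driver}
Let $T_*<T$, and let $\varphi$ be smooth on $[0,T_*)$ with $\omega=\dot\varphi$ positive and non-decreasing. Let $\psi_i$ be smooth $2\pi$-periodic functions with periodic primitives $\Psi_i$, such that $\int_0^{2\pi}\Psi_i\psi_j=0$ for all $i,j$. Let $z_i$ be smooth, positive and non-increasing on $[0,T_*)$, with $z_i\le C\omega^{-\gamma}$. Define $Z$ by
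\[
\dot Z^i=z_i\,\psi_i(\varphi)\,\omega .
\]
Then $Z$, with its iterated integrals, extends to a weakly geometric $\gamma$-H\"older rough path on $[0,T]$.
\end{lemma}
\begin{proof}
Let $s<t<T_*$. If $\varphi_t-\varphi_s\le1$, then by H\"older's inequality the length of $Z$ on $[s,t]$ is at most $C\int_s^t\omega^{1-\gamma}\le C(t-s)^\gamma$. This bounds both levels.

Otherwise choose $u$ with $\varphi_u=\varphi_s+1$. Then $\omega_u\ge1/(u-s)$, so $\bar z:=\max_iz_i(u)\le C(t-s)^\gamma$. Integration by parts gives, for $r\ge u$,
\[
\delta Z^i_{u,r}=z_i(r)\Psi_i(\varphi_r)+E_i(r),
\]
where the supremum and the total variation of $E_i$ are at most $C\bar z$. In particular $|\delta Z_{u,r}|\le C\bar z$. The function $\Psi_i\psi_j$ has a periodic primitive, and $z_iz_j$ is monotone. So a second integration by parts bounds both $\int_u^tz_iz_j(\Psi_i\psi_j)(\varphi)\dd\varphi$ and $\int_u^tE_i\dd Z^j$ by $C\bar z^2$. Hence $|\ZZ_{u,t}|\le C\bar z^2$.

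Chen's relation joins $[s,u]$ and $[u,t]$. The resulting bounds let us extend $\RZ$ continuously to $T_*$, and constantly after it.
\end{proof}

Replacing $(Z,\ZZ,f)$ by $(Z/\Lambda,\ZZ/\Lambda^2,\Lambda f)$ restores \eqref{eq:norm} and changes only the constant $L$.

For such a driver, a solution in either sense solves on $[0,T_*)$ the It\^o equation with drift $b+f\dot Z$. To see this, put $E=X-K-\int f(X)\dot Z\dd t$. On compact subintervals, $\delta E_{s,t}$ differs from both $X^\natural_{s,t}$ and $J_{s,t}$ by a pathwise $o(t-s)$. The sums of $X^\natural$ over partitions of vanishing mesh tend to zero under Definition~\ref{def:sol}. Under \eqref{eq:cond} the sums of $J$ tend to zero in $L_2$, since the terms $J_{s,t}-\E_sJ_{s,t}$ are orthogonal. In both cases $E$ is constant.

This It\^o equation has smooth coefficients, so its local solution is unique. It therefore suffices to show that this solution explodes by time $T_*$ with positive probability.

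We use polar coordinates $(r,\vartheta)$. Let $\chi$ be a product of smooth cut-offs in $r$ and in $\vartheta$, supported in $\{r>1,|\vartheta|<3\}$ and equal to $1$ on $\Sigma=\{r\ge2,|\vartheta|\le2\}$. Call a positive smooth function $A(r)$ a \emph{symbol} if $|A^{(j)}|\le C_jAr^{-j}$ on $[1,\infty)$ for all $j$.

Given a symbol $\ell(r)\le r$, we take $r$ and $v=\vartheta r/\ell(r)$ as coordinates. In the polar frame, their coordinate vector fields are
\[
\partial_r=e_r+\vartheta\,(r\ell'/\ell-1)\,e_\vartheta,\qquad\partial_v=\ell\,e_\vartheta .
\]
On the support of $\chi$ we have $|D^j\partial_r|\le C_jr^{-j}$ and, for $j\ge1$, $|D^jv|\le C_j\ell^{-j}$. So, for symbols $A,H$ and for $\Phi\in C_b^\infty(\R)$,
\begin{equation}\label{eq:symb}
\big|D^j\big(\chi A\,\Phi(v)\,\partial_r\big)\big|\le C_jA\ell^{-j},\qquad\big|D^j\big(\chi H\partial_v\big)\big|\le C_jH\ell\,r^{-j}\qquad(j\ge0).
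\end{equation}

In the deterministic examples we fix $\Phi\in C_b^\infty$ with $\Phi(v)=v^2$ on $[-1,1]$, and take
\begin{gather*}
f^1=\chi A\,\Phi(v)\,\partial_r,\qquad f^2=\chi A\,\partial_r,\qquad f^3=\chi H\,\partial_v,\\
\psi_1=4\cos2\varphi,\qquad\psi_2=-2\cos2\varphi-\cos4\varphi,\qquad\psi_3=-\sin\varphi .
\end{gather*}
These profiles satisfy the hypotheses of Lemma~\ref{lem:driver}, and $\psi_1\cos^2\varphi+\psi_2=1$. Choose $z_1=z_2=z$. Along a path in $\Sigma$ with $v=\cos\varphi$ we then have
\begin{equation}\label{eq:rectify}
f^1\dot Z^1+f^2\dot Z^2=A\,z\,\omega\,\partial_r,\qquad f^3\dot Z^3=-Hz_3\,\omega\sin\varphi\,\partial_v .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:expl}(i)}
Put $\epsilon=1/\gamma-2>0$. We first replace $\Gamma$ by a symbol. The function
\[
g(r)=\int_0^\infty\ee^{-u}\,\Gamma(ur\vee1)^{-\epsilon}\dd u
\]
is non-increasing, and $(1-\ee^{-1})\Gamma^{-\epsilon}\le g\le1$ on $[1,\infty)$. By Fubini's theorem, $\int_1^\infty g(r)\dd r/r<\infty$. After the substitution $s=ur$ we may differentiate under the integral. Since $\Gamma$ is monotone, this gives
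\[
|r^jg^{(j)}(r)|\le C_j\int_0^\infty(1+u)^j\ee^{-u}\,\Gamma(ur\vee1)^{-\epsilon}\dd u\le C_j'\,g(r).
\]
So $H=g^{-1/\epsilon}$ is a non-decreasing symbol with $1\le H\le C\Gamma$ and $\int_1^\infty\dd r/(rH^\epsilon)<\infty$. (For $\Gamma(r)=r$, simply take $H=r$.)

Take $\ell=A=r/H$. By \eqref{eq:symb}, $|f|\le Cr$, $|Df|\le C$ and $|D^2f|\le CH/r$, so Assumption~\ref{ass:lin} holds.

Let $r_*$ solve $\dot r_*=r_*H(r_*)^\epsilon$ from $r_0\ge2$. It blows up at a finite time $T_*$, and $T_*<T$ if $r_0$ is large. Put
\[
\varphi(0)=0,\qquad\omega=H(r_*)^{1/\gamma},\qquad z=z_3=1/H(r_*).
\]
Lemma~\ref{lem:driver} applies. Since $Az\omega=\dot r_*$ and $Hz_3=1$, \eqref{eq:rectify} shows that $(r,v)=(r_*,\cos\varphi)$ is a solution. It explodes at $T_*$.\qed

\subsection{Proof of Theorem~\ref{thm:expl}(ii)}
The dissipation is supplied by
\[
b_0=-C_0\big(\chi r^q\partial_r+(1-\chi)\jb x^{q-1}x\big),\qquad C_0\ge1 .
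\]
It satisfies $x\cdot b_0\le-C_0|x|^{q+1}$ and $|b_0|\lesssim\jb x^q$.

In each case we pick an index $i$ with $\alpha_i>q$, and let $r_*$ solve $\dot r_*=r_*^{\alpha_i}$ from a large $r_0$. It blows up at some $T_*<T$. We shall choose $A$ and $\omega$ so that $A(r_*)\,\omega^{1-\gamma}=\dot r_*$.

Let $\chi_1$ be a smooth cut-off, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Coefficients containing the factor $\chi_1(r/r_*(t))$ are extended by zero to $t\ge T_*$. They are smooth, because $r_*(t)\to\infty$.

\subsubsection*{Case 1: $\alpha_3>q$; the rough field creates the oscillation}
Take $\sigma=0$, $b=b_0$ and
\[
\ell=r^{a_1-a_2},\qquad A=r^{a_1}\ell,\qquad H=r^{a_0}/\ell,\qquad\omega=H(r_*)^{1/\gamma}.
\]
By \eqref{eq:adm} we have $\ell\le r$ and $A\le r^{a_0}$, and \eqref{eq:symb} gives $|D^jf|\lesssim r^{a_j}$ for $j\le2$. Also $r^{\alpha_3}=AH^{1/\gamma-1}\le rH^{1/\gamma}$. As $\alpha_3>1$, the power $H$ is increasing. Put
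\begin{equation}\label{eq:z}
z=\omega^{-\gamma}\big(1+C_0r_*^{q-\alpha_i}\big),\qquad z_3=\omega^{-\gamma}.
\end{equation}
Lemma~\ref{lem:driver} applies, and $Az\omega=\dot r_*+C_0r_*^q$. By \eqref{eq:rectify}, $(r,v)=(r_*,\cos\varphi)$ is an exploding solution.

\subsubsection*{Case 2: $\alpha_1>q$; the drift creates the oscillation}
Take $\sigma=0$, omit $f^3$, and put
\[
\ell=r^{a_0-a_1},\qquad A=r^{a_0},\qquad\omega=r_*^{a_b}/\ell(r_*),\qquad b=b_0-\chi\,\chi_1(r/r_*)\,\omega\sin\varphi\;\partial_v .
\]
Since $a_b\ge1\ge a_0-a_1$, the frequency $\omega$ is non-decreasing and $|b|\lesssim\jb x^{a_b}$. The added drift is tangential, so $x\cdot b=x\cdot b_0$. The bounds on $f$ follow from \eqref{eq:symb} and \eqref{eq:adm}. With $z$ as in \eqref{eq:z}, the path $(r_*,\cos\varphi)$ is again an exploding solution.

\subsubsection*{Case 3: $\alpha_2>q\ge\alpha_3$; the noise creates the oscillation}
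Write $a_\ell=a_1-a_2\le1$, $a_A=2a_1-a_2\le a_0$ and $a_\omega=2(a_\sigma-a_\ell)$. Take
\[
\ell=r^{a_\ell},\qquad A=r^{a_A},\qquad\omega=r_*^{a_\omega}.
\]
Then $\alpha_2=a_A+(1-\gamma)a_\omega$. The number
\[
\epsilon:=1-a_A+\gamma a_\omega=1+a_\omega-\alpha_2
\]
is positive. Otherwise we would have $\alpha_2\le1+(a_A-1)/\gamma\le1+(a_0-1)/\gamma\le\alpha_3$, where the last step uses $a_j\ge a_0-j$. It follows that $a_\omega>0$, and that $\varphi=r_*^\epsilon/\epsilon$ satisfies $\dot\varphi=\omega$.

\emph{Step 1: the equation.} The driver is scalar. It is given by Lemma~\ref{lem:driver} with $\psi=\sin\varphi+\frac12\cos\varphi$ and $z=M\omega^{-\gamma}$, where $M$ is fixed below. Put $\varsigma=1-\frac14\cos\varphi\sin v$ and
\[
f=\chi A\sin v\;\partial_r,\qquad\sigma=\chi\,\chi_1(r/r_*)\sqrt{\omega\varsigma}\;\partial_v,\qquad b=b_0-\frac{|\sigma|^2x}{2|x|^2}.
\]
Then $|D^jf|\lesssim r^{a_j}$, $|\sigma|\lesssim r^{a_\sigma}$ and $|b|\lesssim\jb x^q$. The constant in the bound on $\sigma$ does not depend on $C_0$, $M$ or $r_0$. Since $2a_\sigma\le q+1$, Assumption~\ref{ass:power} holds once $C_0$ is large, and we fix such a $C_0$.

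The last term of $b$ is the It\^o correction for motion along a circle. So, while the solution stays in $\Sigma\cap\{r\ge r_*/2\}$, its coordinates satisfy
\[
\dd v=\sqrt{\omega\varsigma}\dd B,\qquad\dd r=A(r)\sin v\dd Z-C_0r^q\dd t .
\]
We start from $(r,v)=(r_0,0)$. The first equation is closed, and it defines $v$ on all of $[0,T_*)$. From now on we use $\varphi\in[\varphi_0,\infty)$ as the time variable, so that $v$ is a martingale with $\dd\langle v\rangle=\varsigma\dd\varphi$.

\emph{Step 2: the resonance.} Write $\simeq$ for equality up to $\dd\mathcal N$, where $\mathcal N$ is the sum of a bounded process and a martingale whose bracket has bounded density. All these bounds are absolute constants. It\^o's formula for $\cos\varphi\sin v$ gives
\[
\psi\sin v\dd\varphi\simeq\tfrac18\cos^2\!\varphi\,\sin^2\!v\dd\varphi=\tfrac1{16}\big(\cos^2\!\varphi-\cos^2\!\varphi\,\cos2v\big)\dd\varphi .
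\]
The function $w(\varphi)=\int_0^\infty\ee^{-2s}\cos^2(\varphi+s)\dd s$ satisfies $0\le w\le\frac12$ and $w'=2w-\cos^2\varphi$. It\^o's formula for $w\cos2v$ gives
\[
\cos^2\!\varphi\,\cos2v\dd\varphi\simeq2(1-\varsigma)\,w\cos2v\dd\varphi,\qquad|2(1-\varsigma)w|\le\tfrac14 .
\]
Also $\cos^2\varphi\dd\varphi\simeq\frac12\dd\varphi$. Hence, for a process $\mathcal N$ of the above kind,
\begin{equation}\label{eq:resonance}
\psi\sin v\dd\varphi\ \ge\ \tfrac1{64}\dd\varphi+\dd\mathcal N .
\end{equation}

As $r_0\to\infty$, and for each $\epsilon'>0$, the following two quantities tend to zero in probability:
\begin{equation}\label{eq:twosmall}
\sup_{\varphi\ge\varphi_0}\Big|\int_{\varphi_0}^\varphi\frac{\dd\mathcal N_s}s\Big|,\qquad\sup_{\varphi\ge\varphi_0}\frac{|v_\varphi|}{\varphi^{1/2+\epsilon'}}.
\end{equation}
For the first, integrate the bounded part by parts and apply Doob's inequality to the martingale part. For the second, apply Doob's inequality on dyadic blocks.

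\emph{Step 3: the solution stays in the region.} While $r\ge r_*/2$, we have
\[
|\vartheta|=|v|\,r^{a_\ell-1}\le C|v|\,\varphi^{-(1-a_\ell)/\epsilon}.
\]
The exponent $(1-a_\ell)/\epsilon$ exceeds $\frac12$, because $2(1-a_\ell)-\epsilon=1+\alpha_2-2a_\sigma>0$. By \eqref{eq:twosmall}, with probability tending to one the solution cannot leave the region through $|\vartheta|=2$.

Next put $y=r/r_*$ and $Y=\int_1^ys^{-a_A}\dd s$. We have $r_*^{a_A-1}\omega^{-\gamma}=(\epsilon\varphi)^{-1}$ and $\dd r_*/r_*=(\epsilon\varphi)^{-1}\dd\varphi$. Therefore
\[
\dd Y=\frac{M\psi\sin v}{\epsilon\varphi}\dd\varphi-y^{1-a_A}\Big(C_0r^{q-1}\dd t+\frac{\dd\varphi}{\epsilon\varphi}\Big).
\]
For $y\in[\frac12,1]$ we have $r^{q-1}\dd t\le r_*^{\alpha_2-1}\dd t=(\epsilon\varphi)^{-1}\dd\varphi$. Choose $M=64\cdot2^{|1-a_A|}(1+C_0)$. Then \eqref{eq:resonance} gives
\[
\dd Y\ge\frac M{\epsilon\varphi}\dd\mathcal N\qquad\text{while }y\in[\tfrac12,1].
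\]
A passage of $y$ from $1$ down to $\frac12$ decreases $Y$ by a fixed positive amount. By \eqref{eq:twosmall}, the probability of such a passage tends to zero as $r_0\to\infty$.

So, for large $r_0$, with positive probability we have $r\ge r_*/2$ for as long as the solution exists in $[0,T_*)$. On this event it explodes by time $T_*$.\qed

\appendix
\section{Deferred proofs: the conditional moment bounds}\label{app}

Write $\tau=t-s$ and $S=\sup_{t\le T}\jb{X_t}$. For both Theorem~\ref{thm:lin}(iii) and Theorem~\ref{thm:power}, it suffices to find $\mu'>1$ such that
\begin{equation}\label{eq:goal}
\|X^\natural_{s,t}\|_{L_m}\le C\tau^{\mu'}\qquad\text{for small }\tau .
\end{equation}
Indeed, $J_{s,t}=X^\natural_{s,t}+Df_s(X_s)\Pi_{s,t}$. By Lemma~\ref{lem:ito} and the growth bounds, the last term is $O(\tau^{1/2+\gamma})$ in $L_m$. Its conditional mean is
\[
Df_s(X_s)\,\E_s\int_s^tb(r,X_r)\otimes\delta Z_{r,t}\dd r,
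\]
which is $O(\tau^{1+\gamma})$ in $L_m$. This gives \eqref{eq:cond}. The growth bounds also give $J_{s,t}\in L_m$ for every pair.

\subsection{Power growth}
On the ball of radius $S$, the field has bounds that are powers of $S$. Apply Lemma~\ref{lem:path} pathwise, with $h$ a constant times a negative power of $S$. For $\tau>h$, use instead the definition of $X^\natural$ and $|X|\le S$. For some $N_1$ we obtain
\[
|X^\natural_{s,t}|\le CS^{N_1}\big(1+[K]_{[0,T],T}\big)^2\tau^\mu .
\]
Lemma~\ref{lem:ito} bounds the moments of $[K]_{[0,T],T}$ by those of a power of $S$. H\"older's inequality then gives \eqref{eq:goal}, provided that $S\in L_{N_0m}$ with $N_0$ large.

\subsection{Linear growth}
Put $\epsilon=\gamma/2$ and $\mu'=\min\{\mu,1+\gamma/2\}$. Fix a block $i$, and let $u$ be the midpoint of $[s,t]$. Put $Q=\jb{X_s}^j$, and let $\|\cdot\|_m$ denote the norm conditional on $\F_s$. We prove that, for $\tau$ below a deterministic threshold,
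\begin{equation}\label{eq:goal2}
\|\delta X^{\natural,i}_{s,u,t}\|_m\le CQ\tau^{\mu'}.
\end{equation}
This implies \eqref{eq:goal}. Indeed, $X^\natural_{s,t}$ is almost surely the sum of its defects over the dyadic subintervals of $[s,t]$, and $S^j\in L_m$ by Theorem~\ref{thm:lin}(ii).

Call an event \emph{negligible} if its conditional probability is at most $C_k\tau^k$ for every $k$, with $C_k$ deterministic. Theorem~\ref{thm:lin}(ii) and Lemma~\ref{lem:ito} give $\|\delta X^\natural_{s,u,t}\|_{2m}\le C\jb{X_s}$. By the Cauchy--Schwarz inequality, negligible events may therefore be discarded in \eqref{eq:goal2}.

By \eqref{eq:double}, it is negligible that $\|X\|$ doubles on $[s,t]$. We stop at the doubling time. Before it, $|b^i|\le CQ$ and $|\sigma^i|^2\le C\jb{X^i}Q$.

Suppose that, at a stopping time in $[s,t]$, we have $\jb{X^i}=R$ with $R\ge Q\tau^{1-\epsilon}$. On the ball of radius $R/2$ around that position we may use \eqref{eq:blockbounds}, with $R/2$ in place of $R$, together with $\bb=CQ$ and $\sss^2=CRQ$. Then $\vv\le C(R^\gamma Q^{1-\gamma}+R)$, and so
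\[
\ff_0\tau^\gamma+\vv\tau+\bb\tau+\sss\tau^{1/2}\le CR\,\tau^{\epsilon/2}.
\]
By Lemma~\ref{lem:ito}, Proposition~\ref{prop:speed} and Markov's inequality at high orders, leaving this ball before time $t$ is negligible. We now distinguish two cases.

\emph{Case 1: $R:=\jb{X^i_s}\ge Q\tau^{1-\epsilon}$.} Outside a negligible event, $X^i$ stays in the ball just described. Apply Lemma~\ref{lem:path} with $h=cR/Q$. For $c$ small we have $h\le1$ and $\ff_1h^\gamma\le1$, and for $\tau$ small we have $\tau\le h$. Here $\kappa\le C$. By Lemma~\ref{lem:ito}, the stopped quantity $[K^i]_{[s,t],h}/\ell$ has bounded conditional moments of all orders. Each of the three terms of $\delta X^{\natural,i}_{s,u,t}$ therefore has norm at most
\[
CRh^\gamma(\tau/h)^\mu\le CQ\,h^{1+\gamma-\mu}\tau^\mu\le CQ\tau^\mu .
\]

\emph{Case 2: $\jb{X^i_s}<R:=Q\tau^{1-\epsilon}$.} Apply the exit estimate at the first time at which $\jb{X^i}=2R$. It shows that $\jb{X^i}\le3R$ on $[s,t]$, outside a negligible event. Then \eqref{eq:defect} and the growth bounds give
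\[
|\delta X^{\natural,i}_{s,u,t}|\le C\big(R\tau^\gamma+|\delta K^i_{s,u}|\,\tau^\gamma+|\Pi^i_{u,t}|\big).
\]
We stop when $\jb{X^i}$ exceeds $3R$, and apply Lemma~\ref{lem:ito} with $\bb=CQ$ and $\sss^2=CRQ$. The right side then has norm at most $CR\tau^\gamma=CQ\tau^{1+\gamma/2}$.

This proves \eqref{eq:goal2}.\qed

\begin{thebibliography}{BCMW22}
\bibitem[ABZ26]{ABZ} L.~Agabiti, A.~Bonicelli and L.~Zambotti, \emph{Remainders of generalised Taylor expansions and a priori bounds for rough differential equations}, arXiv:2607.18635.
\bibitem[BC20]{BC} I.~Bailleul and R.~Catellier, \emph{Non-explosion criteria for rough differential equations driven by unbounded vector fields}, Ann. Fac. Sci. Toulouse Math. 29 (2020), 721--759.
\bibitem[BCMW22]{BCMW} T.~Bonnefoi, A.~Chandra, A.~Moinat and H.~Weber, \emph{A priori bounds for rough differential equations with a non-linear damping term}, J. Differential Equations 318 (2022); arXiv:2011.06645.
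\bibitem[BCN24]{BCN} F.~Bugini, M.~Coghi and T.~Nilssen, \emph{Malliavin calculus for rough stochastic differential equations}, preprint, 2024.
\bibitem[Dav08]{Dav} A.~M.~Davie, \emph{Differential equations driven by rough paths: an approach via discrete approximation}, Appl. Math. Res. Express (2008); arXiv:0710.0772.
\bibitem[DFP26]{DFP} J.~R.~Dause, P.~K.~Friz and J.~Pieper, \emph{Bridging rough stochastic differential equations and rough semimartingales}, arXiv:2610.41664.
\bibitem[DJ25]{DJ} L.~H.~Duc and J.~Jost, \emph{Strong Lyapunov functions for rough systems}, arXiv:2508.14559.
\bibitem[DOR15]{DOR} J.~Diehl, H.~Oberhauser and S.~Riedel, \emph{A L\'evy area between Brownian motion and rough paths with applications to robust nonlinear filtering and rough partial differential equations}, Stochastic Process. Appl. 125 (2015), 161--181.
\bibitem[FH20]{FH} P.~K.~Friz and M.~Hairer, \emph{A course on rough paths}, 2nd ed., Springer, 2020.
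\bibitem[FHL21]{FHL} P.~K.~Friz, A.~Hocquet and K.~L\^e, \emph{Rough stochastic differential equations}, arXiv:2106.10340 (numbering of version 7).
\bibitem[FZK23]{FZK} P.~K.~Friz and P.~Zorin-Kranich, \emph{Rough semimartingales and $p$-variation estimates for martingale transforms}, Ann. Probab. 51 (2023), 397--441.
\bibitem[GL09]{GL} M.~Gubinelli and A.~Lejay, \emph{Global existence for rough differential equations under linear growth conditions}, arXiv:0905.2399.
\bibitem[Hub26]{Hub} F.~Huber, \emph{Systems of rough stochastic differential equations I: weak existence and Yamada--Watanabe}, arXiv:2609.25231.
\bibitem[Kha12]{Kha} R.~Khasminskii, \emph{Stochastic stability of differential equations}, 2nd ed., Springer, 2012.
\bibitem[KP91]{KP} T.~G.~Kurtz and P.~Protter, \emph{Weak limit theorems for stochastic integrals and stochastic differential equations}, Ann. Probab. 19 (1991), 1035--1070.
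\bibitem[Lej12]{Lej} A.~Lejay, \emph{Global solutions to rough differential equations with unbounded vector fields}, S\'eminaire de Probabilit\'es XLIV, Springer, 2012, 215--246.
\bibitem[LY25]{LY} X.-M.~Li and K.~Ying, \emph{Strong completeness of SDEs and non-explosion for RDEs with coefficients having unbounded derivatives}, arXiv:2502.08799.
\bibitem[RS17]{RS} S.~Riedel and M.~Scheutzow, \emph{Rough differential equations with unbounded drift term}, J. Differential Equations 262 (2017); arXiv:1605.05604.
\bibitem[SS17]{SS} M.~Scheutzow and S.~Schulze, \emph{Strong completeness and semi-flows for stochastic differential equations with monotone drift}, J. Math. Anal. Appl. 446 (2017); arXiv:1603.06775.
\bibitem[Yin26]{Ying} K.~Ying, \emph{Non-explosion principles for branched rough differential equations with unbounded coefficients}, arXiv:2606.09904.
\end{thebibliography}
\end{document}
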